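\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Global anomaly cancellation in type IIB supergravity}

\vspace{1cm}
{\bf Abstract}
\end{center}

We prove that the global anomalies of type IIB supergravity cancel in arbitrary backgrounds for the metric, the $SL(2,\Z)$ duality bundle and the two three-form fluxes, with the fluxes quantized in integral cohomology. The anomaly contains an eleven-dimensional Wu Chern-Simons action, evaluated on the source of the self-dual five-form. This source has 144 integral refinements, and we show that exactly one of them makes the anomaly vanish on all closed manifolds.

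The standard source $H \cup F$ is anomalous even for trivial duality bundles. It produces a sign under a large gauge transformation on $SU(3) \times S^2$. The anomaly-free source contains the torsion terms that Diaconescu, Moore and Witten proposed on the grounds of S-duality, and its curvature terms agree with the three-brane tadpole of F-theory.

The proof rests on a set of generators for the bordism group of eleven-dimensional flux backgrounds. On these generators the cancellation is either immediate or a consequence of Rokhlin's theorem.

\tableofcontents

\section{Introduction and summary}

The chiral fields of type IIB supergravity are a gravitino, a dilatino and a four-form gauge field with self-dual field strength. Alvarez-Gaum\'e and Witten discovered that their local gravitational anomalies cancel \cite{AGW}. Consistency requires the global anomalies to cancel as well, in every background for the remaining fields. All these anomalies are encoded in an invertible eleven-dimensional field theory, whose partition function should equal $1$ on every closed manifold. Results of this kind exist for the type I string \cite{Fr}, for M-theory \cite{FH2} and for heterotic strings \cite{TYa}. To our knowledge, no such result covers the duality bundles and the fluxes of type IIB supergravity together.

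The difficulty comes from the self-dual field. Besides an eta invariant, its anomaly contains a Chern-Simons action at half-integer level \cite{W2,HS,M2,HTY}. Actions of this type, and the field theories they define, are the subject of Monnier's paper \cite{M3}, where they are called Wu Chern-Simons theories. In type IIB supergravity the Chern-Simons field is the source in the Bianchi identity $dF_5 = H \wedge F$, with $H$ and $F$ the two three-form fluxes. The action depends on torsion corrections to this source, which the classical theory does not determine.

In the present paper we determine these corrections and prove that the anomaly cancels. Let $c$ be the first Chern class of the line bundle through which the duality group acts on the fermions, and let $p = \frac12(c^2 - p_1)$. Our main result, Theorem \ref{ThMain}, is that \emph{the anomaly vanishes on all closed eleven-dimensional backgrounds if and only if the source of the five-form is}
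\begin{equation}
\label{EqSource}
\tfrac12\, c\,(p + 6c^2) + C \;, \qquad C = H \cup F + H \cup H + F \cup F \;.
\end{equation}
The first term is half of an integral lift of the Wu class. The formula for $C$ holds as written for trivial duality bundles, and it has a unique extension to all duality bundles that vanishes at zero flux.

\paragraph{Relation to earlier work} Witten treated the purely gravitational anomaly when the middle cohomology of spacetime vanishes \cite{W1}, and Monnier removed this restriction \cite{M1}. Hsieh, Tachikawa and Yonekura revisited the problem using anomaly inflow \cite{HTY}. The duality anomaly was found by Gaberdiel and Green \cite{GG} and studied further in \cite{MSS}. The work closest to ours is that of Debray, Dierigl, Heckman and Montero \cite{DDHM}. They considered duality bundles without three-form flux, for the larger group $GL(2,\Z)$. Under assumptions on the quadratic refinement, they found a non-zero anomaly and proposed to cancel it by a torsion term in the source. We use this idea of theirs. For $SL(2,\Z)$, we remove the assumptions, include arbitrary fluxes, and prove that the solution is unique.

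\paragraph{An anomaly of the standard coupling} Suppose that the duality bundle is trivial. We show in Theorem \ref{ThStandard} that the source $H \cup F$ leads to the anomaly
\begin{equation}
(-1)^{\int_M H \cup F \cup \Sq^2(H+F)} \;,
\end{equation}
and that $C$ is the only anomaly-free alternative. Diaconescu, Moore and Witten noticed that the K-theory constraint on the fluxes is not invariant under S-duality, and wrote down $C$ as an invariant completion \cite{DMW}. Here their expression follows from anomaly cancellation, with no assumption of duality invariance.

\paragraph{The F-theory tadpole} On a complex threefold with $c = c_1$, the expression \eqref{EqSource} agrees with the three-brane tadpole of F-theory \cite{SVW,DRS}, up to the class $12c^3$, which vanishes away from the seven-branes. The agreement includes the relative sign of the flux and curvature terms. Neither M-theory nor F-theory enters our derivation.

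\paragraph{Generators for the bordism group} The anomaly is a character of a twisted spin bordism group of the classifying space of fluxes. We do not compute this group. We prove that its flux-dependent part is generated by two explicit families: torus bundles with finite monodromy, and mapping tori of a unipotent duality transformation. On the second family the action vanishes for a simple reason. On the first, it localizes on a spin four-manifold, and it vanishes by Rokhlin's theorem.

\paragraph{Scope} We take the formula for the anomaly from \cite{M2,HTY,DDHM} as a definition, and our theorems are statements about the resulting invariant. As in \cite{M1,DDHM}, fluxes are quantized in cohomology rather than in K-theory. We do not treat branes or duality transformations of determinant $-1$. We also do not single out a trivialization of the anomaly field theory.

\paragraph{Organization of the paper} Sections \ref{SecBack} and \ref{SecFields} describe the backgrounds and classify the possible sources. Section \ref{SecAction} defines the action and the anomaly. We show that the anomaly vanishes in the absence of flux in Section \ref{SecNoFlux}, and on the two families in Section \ref{SecFamilies}. Section \ref{SecBordism} proves that these families generate. The main theorem is in Section \ref{SecMain} and examples are in Section \ref{SecEx}. Appendix \ref{App} collects the untwisted bordism groups that we need.

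\section{Background structures}
\label{SecBack}

Let $\Lambda = \Z^2$, with oriented basis $e_1, e_2$, and let $\Gamma = SL(2,\Z)$. Consider the elements
\begin{equation}
s = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad
t = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad u = st \;,
\end{equation}
and the cyclic subgroups $\Gamma_2 = \{\pm 1\}$, $\Gamma_4 = \langle s \rangle$ and $\Gamma_6 = \langle u \rangle$. The group $\Gamma$ is the amalgamated product $\Gamma_4 \ast_{\Gamma_2} \Gamma_6$. The Borel construction $X_\Gamma$ of a $\Gamma$-space is therefore the homotopy pushout of
\begin{equation}
\label{EqPushout}
X_{\Gamma_4} \longleftarrow X_{\Gamma_2} \longrightarrow X_{\Gamma_6} \;.
\end{equation}

\begin{definition}
A \emph{IIB structure} on a compact oriented manifold $M$, of any dimension, consists of the following data.
\begin{enumerate}
\item A local system $\bar\Lambda$ with fiber $\Lambda$ and structure group $\Gamma$. We see the oriented plane bundle $V = \bar\Lambda \otimes \R$ as a complex line bundle, and we write $L$ for its dual.
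\item A ${\rm spin}^c$ structure with determinant $L$, or equivalently a spin structure on $TM - L$.
\item A class $h \in H^3(M;\bar\Lambda)$, the \emph{flux}. Its components are written $(H,F)$ whenever they are defined.
\end{enumerate}
\end{definition}

The first two items say that the fermions transform under the metaplectic cover of $\Gamma$ \cite{PS}. We write $K = K(\Z,3)$ and $\cK_G = (K \times K)_G$ for $G \subset \Gamma$. The classifying space of IIB structures is then $B = B\Spin \times \cK_\Gamma$. We will use the integral classes
\begin{equation}
v = c_1(V) \;, \qquad c = c_1(L) = -v \;, \qquad p = -\tfrac12 p_1(TM - L) \;.
\end{equation}
The classes $c$ and $p$ are defined on any ${\rm spin}^c$ manifold. They reduce to $w_2$ and $w_4$, and $p_1 = c^2 - 2p$. We often omit the symbol for the cup product.

\begin{lemma}
\label{LemGroupCoh}
For $k > 0$, $H^{2k}(\Gamma;\Z) = \Z_{12}$ is generated by $c^k$, and $H^{2k-1}(\Gamma;\Z) = 0$. Moreover $H^1(\Gamma;\Lambda) = H^3(\Gamma;\Lambda) = 0$.
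\end{lemma}
\begin{proof}
We use the Mayer-Vietoris sequence of \eqref{EqPushout}. The first claim follows because $V$ restricts to faithful characters of $\Gamma_4$ and $\Gamma_6$. With coefficients in $\Lambda$, the even cohomology of $\Gamma_2$ vanishes, and the odd cohomology of $\Gamma_6$ is $\Lambda/(1-u)\Lambda = 0$. As a $\Gamma_4$-module, $\Lambda$ is induced from the sign representation of $\Gamma_2$, so restriction from $\Gamma_4$ to $\Gamma_2$ is injective. This proves the second claim.
\end{proof}

In particular, $c$ comes from a unique character of $\Gamma$, of order 12. Hence $L$ carries a canonical flat unitary connection, for which $L^{12}$ is trivial. On IIB manifolds we always use this connection; see Remark \ref{RemTau}.

\section{Fields}
\label{SecFields}

\subsection{The source of the five-form}

\begin{definition}
A \emph{coupling} is a class in $H^6(B;\Z)$ whose real image restricts to $HF$ on $K \times K$.
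\end{definition}

We call a class on $\cK_G$ \emph{reduced} if it vanishes on the section $h = 0$.

\begin{proposition}
\label{PropCouplings}
There is a unique reduced class $C \in H^6(\cK_\Gamma;\Z)$ restricting to $HF + H^2 + F^2$ on $K \times K$. The couplings are the 144 classes
\begin{equation}
C + \delta \;, \qquad \delta = c\,(\alpha p + \beta c^2) \;, \qquad \alpha, \beta \in \Z_{12} \;.
\end{equation}
\end{proposition}
\begin{proof}
In positive degree up to 6, the integral cohomology of $K \times K$ consists of $\Lambda^\ast \simeq \Lambda$ in degree 3 and of $\Z\, HF \oplus \Z_2 H^2 \oplus \Z_2 F^2$ in degree 6. The class $HF + H^2 + F^2$ is invariant under $s$ and $t$, and no non-zero torsion class is invariant. As $H^3(\Gamma;\Lambda) = 0$, the Serre spectral sequence shows that a reduced class of degree 6 is determined by its restriction to $K \times K$.

We construct $C$ using \eqref{EqPushout}. On $\cK_{\Gamma_2}$, the classes $H$ and $F$ exist with coefficients in the sign representation, so $C_2 = HF + H^2 + F^2$ is an untwisted class. The group $\Gamma_4$ acts on $K \wedge K$ and preserves its bottom class $HF$. This class therefore has a unique reduced equivariant extension $\Nm$, which we pull back to $\cK_{\Gamma_4}$. Writing $\tr$ for the transfer from $\cK_{\Gamma_2}$, we set
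\begin{equation}
\label{EqC4}
C_4 = \Nm + \tr(H^2) \ \mbox{ on } \cK_{\Gamma_4} \;, \qquad C_6 = \tr(C_2) - h \cup h \ \mbox{ on } \cK_{\Gamma_6} \;.
\end{equation}
Here $h \cup h$ is formed with the symplectic pairing of $\Lambda$, so it restricts to $2HF = 2C_2$. Both $C_4$ and $C_6$ restrict to $C_2$, and they glue to the required class.

Finally, the cohomology of $B\Spin$ in positive degree up to 6 is $\Z p$. Together with Lemma \ref{LemGroupCoh}, this gives $H^6(B;\Z) = \Z\, C \oplus \Z_{12}\, cp \oplus \Z_{12}\, c^3$.
\end{proof}

The proof also shows that $2C = h \cup h$.

\subsection{Differential refinements}

We model gauge fields by differential cohomology classes \cite{CS,HS}, written with a caron. The pair of two-form gauge fields is a class $\check h \in \check H^3(M;\bar\Lambda)$ refining $h$. Connections on $TM$ and $L$ provide refinements $\check c$, $\check v$ and $\check p$. Under an integral sign, the symbol of a cohomology class may also stand for its curvature.

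\begin{lemma}
\label{LemNatural}
Let $X$ be a space of finite type classifying a local system and a collection of possibly twisted integral cohomology classes, with $H^5(X;\R) = 0$. Consider manifolds carrying differential refinements of these classes. Let $z \in H^6(X;\Z)$, and let $\omega$ be a polynomial in the curvatures representing the real image of $z$. Then $z$ has a unique natural differential refinement with curvature $\omega$.
\end{lemma}
\begin{proof}
This is the argument of Cheeger and Simons \cite{CS}. Embed the given manifold in a manifold $M'$, in such a way that the classifying map extends to a 7-connected map $M' \to X$, and extend the differential classes to $M'$. As $H^5(M';\R) = 0$, there is exactly one differential class on $M'$ with characteristic class $z$ and curvature $\omega$, and we restrict it. Two choices are compared by embedding both in a third.
\end{proof}

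The real cohomology of $\cK_\Gamma$ lies in degrees 0 and 6. So $C$ has a unique natural refinement $\check C$ with curvature $H \wedge F$. We refine $\delta$ by the flat class $\check\delta = \check c\,(\alpha \check p + \beta \check c^2)$.

\section{Action and anomaly}
\label{SecAction}

\subsection{The Wu Chern-Simons action}

On a ${\rm spin}^c$ manifold the Wu class of degree 6 is $w_2 w_4$. It has the integral lift
\begin{equation}
\lambda = c\,(p + 6c^2) \;.
\end{equation}
Let $M$ be a closed ${\rm spin}^c$ manifold of dimension 11, with connections on $TM$ and $L$, and let $\check z \in \check H^6(M;\Z)$. By Lemma \ref{LemBound}, all these data extend to a manifold $W$ with boundary $M$. Writing $z$ for the curvature on $W$, we define the action
\begin{equation}
\label{EqAction}
S(M,\check z) = \frac12 \int_W z \wedge (z + \lambda) \quad {\rm mod}\; 1 \;.
\end{equation}
It is independent of $W$, because $\lambda$ is characteristic for the intersection form of a closed 12-manifold. This is the form that the Wu Chern-Simons action takes on boundaries \cite{W2,HS}; see \cite[Section 4.4]{M3}. We will use three direct consequences of \eqref{EqAction}:
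\begin{align}
\label{EqQuad}
S(M,\check z + \check z') &= S(M,\check z) + S(M,\check z') + \int_M \check z \cup \check z' \;, \\
\label{EqTwice}
2S(M,\check z) &= \int_M \check z \cup (\check z + \check\lambda) \;, \\
\label{EqVar}
S(M,\check z + [\gamma]) &= S(M,\check z) + \int_M \gamma \wedge \left(z + \tfrac12 d\gamma + \tfrac12 \lambda \right) \;.
\end{align}
In the last line, $[\gamma]$ is the topologically trivial class defined by a 5-form $\gamma$.

\subsection{The anomaly}

The gravitino and the dilatino have opposite chiralities and couple to $L^{1/2}$ and $L^{3/2}$. Their index density on $W$ is the degree 12 part of
\begin{equation}
I = \hat A(TW) \left( ({\rm ch}(TW) - 3)\, e^{c/2} - e^{3c/2} \right) \;.
\end{equation}
Let $\mathcal{L}$ be the Hirzebruch form of degree 12. The \emph{anomaly} is
\begin{equation}
\label{EqAnomaly}
A(M,\check z) = \int_W \left( I - \tfrac18 \mathcal{L} + \tfrac18 (\lambda + 2z)^2 \right) \quad {\rm mod}\; 1 \;.
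\end{equation}
On a closed manifold, $I$ integrates to an index, and the square of a characteristic element equals the signature modulo 8. Hence $A$ is independent of $W$.

The Atiyah-Patodi-Singer theorem \cite{APS} rewrites \eqref{EqAnomaly} as the sum of the eta invariants of the fermions, one eighth of the signature eta invariant (with the appropriate signs), and the invariant
\begin{equation}
\frac18 \left( \int_W (\lambda + 2z)^2 - \sigma(W) \right)
\end{equation}
of Hopkins and Singer. The last two terms form the anomaly of a self-dual field with source $\frac12\lambda + z$ \cite{M2,HTY}. So $\exp 2\pi i A$ is the partition function of the anomaly field theory of type IIB supergravity; compare \cite{DDHM}.

\begin{definition}
The coupling $C + \delta$ is \emph{anomaly-free} if $A(M,\check C + \check\delta) = 0$ for every closed IIB manifold $M$ of dimension 11 and every choice of metric and of $\check h$.
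\end{definition}

Replacing $\lambda$ by another universal lift of the Wu class amounts to changing $\delta$. Nothing was lost, therefore, by fixing $\lambda$.

At $c = 0$ we have $I = \frac18 \mathcal{L}$ \cite{AGW}. Expanding the remaining terms in $c$ gives the polynomial of \cite{GG,MSS}:
\begin{equation}
\label{EqJ}
I - \tfrac18 \mathcal{L} = c^2 J \;, \qquad
J = \frac{p_1^2 - 4p_2}{192} + \frac{p_1 c^2}{96} - \frac{c^4}{64} = \frac{p^2 - 2pc^2 - p_2}{48} \;.
\end{equation}
It follows that
\begin{equation}
\label{EqSplit}
A(M,\check z) = A_0(M) + S(M,\check z) \;, \qquad A_0(M) = \int_W c^2 \left( J + \tfrac18 (p + 6c^2)^2 \right) \;.
\end{equation}

\begin{proposition}
\label{PropBordInv}
$A_0(M)$ and $S(M,\check C + \check\delta)$ depend only on the bordism class of the IIB manifold $M$.
\end{proposition}
\begin{proof}
The differential data extend over any IIB bordism. There $L$ is flat, so the forms $c$ and $\lambda$ vanish. The curvature $z = H \wedge F$ satisfies $z \wedge z = 0$. Both integrands therefore vanish.
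\end{proof}

\begin{remark}
\label{RemTau}
The axio-dilaton determines another connection on $L$, which is in general not flat. It differs from the flat one by a globally defined one-form built from the Dedekind eta function, as in \cite{GG}. Using it would change $A$ by the integral over $M$ of a local gauge invariant form. Such a term does not affect the anomaly, so we can ignore the axio-dilaton.
\end{remark}

\section{Backgrounds without flux}
\label{SecNoFlux}

We will use the following localization formula repeatedly. Let $W$ be compact and oriented, and let $L$ be a line bundle with connection on $W$ such that $L^m$ has a parallel unit section near $\partial W$. Let $D$ be the zero set of a generic extension of this section. Then $D$ is a closed submanifold with normal bundle $L^m$, dual to the relative class of $mc$. For any closed form $\omega$,
\begin{equation}
\label{EqLoc}
\int_W c \wedge \omega = \frac1m \int_D \omega \;.
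\end{equation}
We will also use two properties of a closed spin four-manifold $X$. Its intersection form is even, and $p_1[X]$ is divisible by 48 by Rokhlin's theorem.

\begin{proposition}
\label{PropNoFlux}
$A_0(M) = 0$ for every closed IIB manifold $M$ of dimension 11.
\end{proposition}
\begin{proof}
Apply \eqref{EqLoc} to \eqref{EqSplit} with $m = 12$. As $TW|_D = TD \oplus L^{12}$, the 10-manifold $D$ is ${\rm spin}^c$ with determinant $L$. To pass from the classes of $W$ to those of $D$, we substitute
\begin{equation}
p \to p - 72c^2 \;, \qquad p_2 \to p_2 + 144 c^2 (c^2 - 2p) \;, \qquad J \to J + 3pc^2 + 108 c^4 \;.
\end{equation}
The index of the ${\rm spin}^c$ Dirac operator of $D$ is
\begin{equation}
{\rm ind}(D) = \int_D \frac{c\,(7p^2 - 2pc^2 - p_2)}{2880} = \frac1{60} \int_D c \left( J + \tfrac18 p^2 \right) \;.
\end{equation}
We obtain
\begin{align}
A_0(M) &= \frac1{12} \int_D c \left( J + 3pc^2 + 108c^4 + \tfrac18 (p - 66c^2)^2 \right) \notag \\
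&= 5\,{\rm ind}(D) - \frac98 \int_D c^3 (p + c^2) + \frac{111}{2} \int_D c^5 \;.
\end{align}
Let $X \subset D$ be the zero set of a generic section of $L^{\oplus 3}$. It is a spin four-manifold with $p_1(X) = -2(p + c^2)$. Hence $\int_D c^3(p + c^2)$ is divisible by 24 and $\int_D c^5$ is even. All three terms are integers.
\end{proof}

\section{Two families of flux backgrounds}
\label{SecFamilies}

\subsection{Torus bundles}

Let $T = \R^2/\Lambda$ and let $\xi = (\xi_1,\xi_2) \in H^1(T_\Gamma;\Lambda)$ be the tautological class. Let $U \in H^2(T_\Gamma;\Z)$ be the Thom class of the zero section, whose normal bundle is $V$. The class $\Theta = U - v$ vanishes on the zero section and restricts to $\xi_1\xi_2$ on $T$.

\begin{lemma}
\label{LemCTorus}
Let $y$ generate $H^2(\CP^\infty;\Z)$. For the flux $h = \xi \cup y$ on $T_\Gamma \times \CP^\infty$, we have
\begin{equation}
C = \Theta \cup n \;, \qquad n = y\,(y + 6v) \;.
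\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{LemGroupCoh}, the cohomology of $T_\Gamma$ relative to the zero section is $\Z\,\Theta$ in degree 2 and $\Z_{12}\, v\Theta$ in degree 4. As $C$ vanishes on the zero section and at $y = 0$, it equals $\Theta(y^2 + kvy)$ for some $k \in \Z_{12}$. The class $2C = h \cup h$ is a multiple of $y^2$, so $k$ is $0$ or $6$.

To decide between the two, restrict to $\Gamma_4$ and to $S^2 \subset \CP^\infty$. Then $H^2 = 0$, so $C = \Nm$ by \eqref{EqC4}. The map $T \times S^2 \to K \wedge K$ factors through the sphere
\begin{equation}
\label{EqBottom}
(S^1 \wedge S^1) \wedge (S^2 \wedge S^2) = S^V \wedge S^{2 + 2\rho} \;,
\end{equation}
where $\rho$ is the real sign representation of $\Gamma_4/\Gamma_2$. On this sphere $\Nm$ is the Thom class. The diagonal $S^2 \to S^{2+2\rho}$ pulls back the Thom class to $y$ times the Euler class of $2\rho$, which is $2v$. Integrating over $T$, we find $k = 2$ mod 4.
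\end{proof}

Let $Z$ be a closed spin 9-manifold with a class $y \in H^2(Z;\Z)$ and a principal $G$-bundle, where $G$ is $\Gamma_4$ or $\Gamma_6$. Let $\pi: E \to Z$ be the associated bundle with fiber $T$. We have $TE = \pi^\ast(TZ \oplus V)$, and $V \simeq L$ as real bundles. So $E$ has a IIB structure with flux $\xi \cup y$, for which $p = -\frac12 \pi^\ast p_1(Z)$. We orient $E$ so that $\pi_\ast U = 1$. By a \emph{torus bundle} we will always mean a IIB manifold of this form.

\begin{proposition}
\label{PropTorus}
$S(E,\check C) = 0$ for every torus bundle $E$.
\end{proposition}
\begin{proof}
Choose $\check y$, take $\check h = \check\xi \cup \check y$, and set $\check n = \check y(\check y + 6\check v)$. Let $\check U$ be a differential Thom class with rotation invariant curvature, supported near the zero section. Let $\gamma$ be a $G$-invariant one-form on $T$ such that $U + d\gamma$ is the constant area form. Lemmas \ref{LemNatural} and \ref{LemCTorus} give
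\begin{equation}
\check C = (\check U - \check v + [\gamma]) \cup \check n \;.
\end{equation}
By \eqref{EqVar}, dropping $[\gamma]$ does not change the action, because $\lambda = 0$ as a form and there are no three-forms on $T$. Then \eqref{EqQuad} gives
\begin{equation}
\label{EqThree}
S(E,\check C) = S(E, -\check v \check n) + S(E,\check U \check n) - \int_Z \check v\, \check n^2 \;.
\end{equation}

We first show that the first term vanishes. For $\check z \in \check H^6(Z;\Z)$, the number $S(E,\pi^\ast \check z)$ is a bordism invariant of $Z$ with its $G$-bundle and the class $z$, because $z \wedge z = 0$ in dimension 10. It vanishes for $z = 0$, so it is a character of
\begin{equation}
\tO_9^{\Spin}(K(\Z,6) \wedge BG_+) = H_3(B\Spin \times BG;\Z) = H_3(G;\Z) \;.
\end{equation}
By \eqref{EqTwice}, twice this character is the integral of a class pulled back from $Z$, so it is zero. As $H_3(G;\Z)$ is cyclic, the character is either zero or $\frac12 \int_Z a v z$, where $a$ generates $H^1(G;\Z_2)$. For $z = -vn$, the integrand is $a v^2 y^2 = \Sq^2(a v^2 y)$, which vanishes on a spin 9-manifold.

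We turn to the second term. After adding a copy of $-Z$ with trivial bundles, which contributes nothing, Lemma \ref{LemBound} provides a spin manifold $Y$ with boundary $Z$ over which $V$ and $y$ extend. Attach the disk bundle of $V$ over $Y$ to $E \times [0,1]$, along a tubular neighborhood of the zero section in $E \times \{1\}$. The class $\check U \check n$ extends over this ${\rm spin}^c$ bordism and vanishes on its new boundary component. We cap off that component by any ${\rm spin}^c$ manifold. On the disk bundle we use pulled back connections, and the fiber integrals of $U$ and $U \wedge U$ are $1$ and $v$. Therefore
\begin{equation}
S(E,\check U \check n) = \frac12 \int_Y n\,(vn + \lambda) \;, \qquad \lambda = -v\,(p + 6v^2) \;.
\end{equation}

The third term of \eqref{EqThree} is $-\int_Y v n^2$. Adding the terms and using \eqref{EqLoc} with $m = 12$, we find
\begin{equation}
S(E,\check C) = \frac12 \int_Y c\, n\,(p + 6v^2 + n) = \frac1{24} \int_D n\,(p + n + 18v^2) - \frac72 \int_D n v^2 \;.
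\end{equation}
Here $D$ is a closed spin 8-manifold, and we substituted $p \to p - 72v^2$ as before. Let $X \subset D$ be the transverse intersection of submanifolds dual to $y$ and to $y + 6v$. It is a spin four-manifold dual to $n$, with
\begin{equation}
p_1(X) = -2p - y^2 - (y + 6v)^2 = -2\,(p + n + 18v^2) \;.
\end{equation}
Both terms are therefore integers.
\end{proof}

\subsection{Unipotent mapping tori}

Let $N$ be a closed IIB manifold of dimension 10 with structure group $\Gamma_2$ and flux $(H,0)$. The matrix $t$ commutes with $\Gamma_2$ and fixes $e_1$. So $N \times S^1$ has a IIB structure with monodromy $t$ along the circle and with flux pulled back from $N$. Since $t$ is connected to the identity in $SL(2,\R)$, the bundle $V$ is isomorphic to a pullback from $N$, and we use the product ${\rm spin}^c$ structure. We call this IIB manifold a \emph{unipotent mapping torus}.

\begin{proposition}
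\label{PropUnip}
$S(N \times S^1,\check C) = 0$ for every unipotent mapping torus.
\end{proposition}
\begin{proof}
The classifying map factors through $K_{\Gamma_2} \times S^1$. The group $H^5(K_{\Gamma_2};\Z)$ vanishes, because $H^2(\Gamma_2;-)$ vanishes on the integral sign representation. So $C = H^2$ is pulled back from $K_{\Gamma_2}$. By Lemma \ref{LemNatural}, $\check C$ is the flat class $\check H^2$, pulled back from $N$. It extends as a flat class over $W = N \times D^2$, where the integrand of \eqref{EqAction} vanishes.
\end{proof}

\section{Generators for the bordism group}
\label{SecBordism}

\subsection{Setup}

For $G \subset \Gamma$ and a pointed $G$-space $X$, let $\tO_q(G;X)$ be the spin bordism group of $X_G$ relative to $BG$, twisted by $L$. We abbreviate $\tO_q(G;K \times K)$ to $\tO_q(G)$. The IIB bordism group is the direct sum of its zero-flux part and $\tO_q(\Gamma)$, and the class of $(M,h)$ in the second summand is $[M,h] - [M,0]$. The aim of this section is the following result.

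\begin{theorem}
\label{ThGen}
$\tO_{11}(\Gamma)$ is generated by torus bundles and unipotent mapping tori.
\end{theorem}

We use two tools. The first is the Serre spectral sequence
\begin{equation}
\label{EqSS}
E^2_{r,q} = H_r(G; \tO^{\Spin}_q(X)) \ \Longrightarrow \ \tO_{r+q}(G;X) \;.
\end{equation}
A bundle over a closed $r$-manifold, with $G$-bundle pulled back from the base, lies in filtration $r$. Its leading term is the class of the base times the class of the fiber. The second tool is the Mayer-Vietoris sequence of \eqref{EqPushout}:
\begin{equation}
\label{EqMV}
\tO_{11}(\Gamma_4) \oplus \tO_{11}(\Gamma_6) \to \tO_{11}(\Gamma) \stackrel{\partial}{\to} \tO_{10}(\Gamma_2) \to \tO_{10}(\Gamma_4) \oplus \tO_{10}(\Gamma_6) \;.
\end{equation}
We write $\mathsf{N}$ for the kernel of the last map. Let $\mathsf{R}_q = \tO_q(\Gamma_2;K)$ be the group of backgrounds with flux $(H,0)$, and let $\iota$ denote its map to $\tO_q(G)$ for any $G \supset \Gamma_2$.

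The map $\partial$ takes the inverse image of the middle of the double mapping cylinder \eqref{EqPushout}. A loop with monodromy $t = s^{-1}u$ crosses the middle twice, in opposite directions, and the two crossings differ by $s$. The unipotent mapping torus of $f \in \mathsf{R}_{10}$ therefore has boundary $\pm(1-s)\iota f$. So Theorem \ref{ThGen} follows from two statements:
\begin{enumerate}
\item[(A)] $\mathsf{N} = (1-s)\,\iota\,\mathsf{R}_{10}$.
\item[(B)] The images of $\tO_{11}(\Gamma_4)$ and $\tO_{11}(\Gamma_6)$ in $\tO_{11}(\Gamma)$ lie in the subgroup generated by torus bundles.
\end{enumerate}
All the groups are finitely generated, so we may work at one prime at a time. We write $Q_k \subset \CP^{k+1}$ for the smooth quadric and $x$ for the hyperplane class. The manifold $Q_4$ is spin, with $p = -x^2$ and $\int x^4 = 2$.

\subsection{Odd primes}

\begin{proposition}
\label{PropOdd}
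(A) and (B) hold after localization at an odd prime $\ell$.
\end{proposition}
\begin{proof}
Only the part of $\tO^{\Spin}_\ast(K \times K)$ fixed by $-1$ contributes, and it equals $\tO_\ast(\Gamma_2)$. By Proposition \ref{PropAppOdd}, in degree at most 11 it consists of $\Z_{(\ell)}$ in degree 6 and $\Z_{(\ell)}\, g \oplus \Sigma$ in degree 10. Here $g = [T \times Q_4, \xi \cup x]$ is invariant. The group $\Sigma$ is zero for $\ell > 3$, and it is the space of symmetric tensors in $\Lambda \otimes \Lambda \otimes \Z_3$ for $\ell = 3$. The groups in (A) and (B) thus vanish for $\ell > 3$, and $\tO_{11}(\Gamma_4) = 0$ for $\ell = 3$.

Let $\ell = 3$. The element $u^2$ acts on $\Sigma$ as a single Jordan block of size 3, so $\Sigma$ has no higher homology. For $G = \Gamma_6$, the only terms of total degree 11 in \eqref{EqSS} are then $E^2_{5,6} = \Z_3$ and $E^2_{1,10} = \Z_3$. The first is generated by the torus bundle over $S^5/\Z_3 \times S^2 \times S^2$, with $y$ the sum of the generators of the two spheres. The second is generated by the torus bundle over $S^1 \times Q_4$, with monodromy $u$ and $y = x$. This proves (B).

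For (A), an element of $\mathsf{N}$ is killed by $1+s$, by the transfer. It is therefore a combination of $e_1 e_1 - e_2 e_2$ and $e_1 e_2 + e_2 e_1$ in $\Sigma$. It also vanishes in the coinvariants of $\Gamma_6$. Indeed, these inject into $\tO_{10}(\Gamma_6)$, because we have just seen that $E^2_{5,6}$ survives. The $u$-invariant bilinear form with Gram matrix $\left(\begin{smallmatrix} 2 & 1 \\ 1 & 2 \end{smallmatrix}\right)$ is zero on the first tensor and non-zero on the second. So the element is a multiple of $(1-s)e_1e_1$, and $e_1e_1$ lies in $\iota\,\mathsf{R}_{10}$.
\end{proof}

\subsection{The prime 2}

All groups in this subsection are localized at 2. Let $r: \tO_q(\Gamma_4) \to \mathsf{R}_q$ be the map that passes to the double cover with structure group $\Gamma_2$ and then forgets $F$. It satisfies $r\iota = 1$.

\begin{proposition}
\label{PropA2}
(A) holds at the prime 2.
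\end{proposition}
\begin{proof}
Let $b \in \mathsf{N}$, and let $f_1, f_2 \in \mathsf{R}_{10}$ be its images under the two projections of $K \times K$. Applying $r$ to the image of $b$ in $\tO_{10}(\Gamma_4)$ gives $f_1 + f_2 = 0$. After subtracting $(1-s)\iota f_1$ from $b$, we may assume that $f_1 = f_2 = 0$. We must show that $b = 0$.

Let $\mathcal{X}$ be the 2-local suspension spectrum of $K \times K$, and let $\mathcal{X}'$ be the fiber of its map to the homotopy orbits of $\Z_3 = \langle u^2 \rangle$. This is a $\Gamma_2$-equivariant summand of $\mathcal{X}$. As $b$ vanishes in $\tO_{10}(\Gamma_6)$, it lies in $\tO_{10}(\Gamma_2;\mathcal{X}')$. The two projections give an equivariant map $\mathcal{X}' \to \Sigma^\infty K \vee \Sigma^\infty K$, which induces on mod 2 cohomology the map
\begin{equation}
\label{EqSteinberg}
\tilde H^\ast(K) \oplus \tilde H^\ast(K) \to \tilde H^\ast(K \times K)/\tilde H^\ast(K \times K)^{\Z_3} \;.
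\end{equation}
Suppose that $\phi(H) + \psi(F)$ is invariant. Its restrictions to the fluxes $(H,0)$, $(0,H)$ and $(H,H)$ then agree, so $\phi = \psi = \phi + \psi = 0$. Hence \eqref{EqSteinberg} is injective.

The ring $H^\ast(K;\Z_2)$ is polynomial on generators of degrees $3, 5, 9, \ldots$, and $\Z_3$ acts on each pair of generators of $H^\ast(K \times K;\Z_2)$ with two primitive cube roots of unity as eigenvalues. The invariants thus have dimensions $0,0,1,2,2,1$ in degrees $3,5,6,8,9,10$. These are also the dimensions of $\tilde H^\ast(K \wedge K;\Z_2)$, so \eqref{EqSteinberg} is bijective in degree at most 10. The cofiber of our map is therefore 11-connected, and the map is an isomorphism on $\tO_{10}(\Gamma_2;-)$. It follows that $b = 0$.
\end{proof}

The $\Gamma_4$-space $K \vee K$ is induced from the $\Gamma_2$-space $K$. We therefore have a split exact sequence
\begin{equation}
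0 \to \mathsf{R}_{11} \stackrel{\iota}{\to} \tO_{11}(\Gamma_4) \to \mathsf{P} \to 0 \;, \qquad \mathsf{P} = \tO_{11}(\Gamma_4;K \wedge K) \;.
\end{equation}
Let $j: \mathsf{P} \to \tO_{11}(\Gamma)$ send the class of $b \in \tO_{11}(\Gamma_4)$ to $b - \iota r b$. Let $\Delta: \mathsf{R}_{11} \to \mathsf{P}$ replace the flux $(H,0)$ by $(H,H)$. The fluxes $(H,0)$, $(0,H)$ and $(H,H)$ are related by elements of $\Gamma$, so they define the same class in $\tO_{11}(\Gamma)$. Hence
\begin{equation}
\label{EqDiag}
j \Delta f = \iota f - 2\iota f = -\iota f \quad \mbox{in } \tO_{11}(\Gamma) \;.
\end{equation}

\begin{lemma}
\label{LemTrivMon}
The map $\tO^{\Spin}_{11}(K \times K) \to \tO_{11}(\Gamma)$ is zero.
\end{lemma}
\begin{proof}
For integral classes $H, H'$ of degree 3 on a closed spin 11-manifold,
\begin{equation}
\label{EqWu}
\int H^2\, \Sq^2 H' = \int \Sq^2(H^2 H') = 0 \;.
\end{equation}
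So Proposition \ref{PropApp2} says that the image of a class in $\tO^{\Spin}_{11}(K \wedge K)$ is detected by the vector $\int C \cup \Sq^2 h \in \Lambda/2\Lambda$. This vector is $\Gamma$-equivariant, and $\Z_3$ fixes no non-zero element of $\Lambda/2\Lambda$. For any class $b$, the sum $(1 + u^2 + u^4)b$ therefore comes from $K \vee K$. This sum has the same image as $3b$ in $\tO_{11}(\Gamma)$, so it is enough to treat a class $f$ with flux $(H,0)$. For such a class, $\Delta f = 0$ by \eqref{EqWu} and Proposition \ref{PropApp2}. Then $\iota f = 0$ by \eqref{EqDiag}.
\end{proof}

Let $\mathsf{P}_0 \subset \mathsf{P}$ be the image of $\tO^{\Spin}_{11}(K \wedge K)$. By the lemma, $j(\mathsf{P}_0) = 0$.

We record one property of a torus bundle $E$ with group $\Gamma_4$. On its double cover $\tilde E$, the torus splits as a product of two circles. Projecting onto the first gives a map to a 10-manifold, and the stable tangent bundle, the IIB structure with flux forgotten, and the class $H = \xi_1 y$ are all pulled back along it. Consequently,
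\begin{equation}
\label{EqPulled}
\mbox{characteristic numbers of $\tilde E$ that do not involve $F$ vanish.}
\end{equation}

\begin{lemma}
\label{LemP}
$\mathsf{P}$ is generated by $\mathsf{P}_0$ and three torus bundles $E_1, E_2, E_3$. An element of $\mathsf{P}$ whose characteristic numbers in ordinary cohomology all vanish lies in $2\mathsf{P} + \mathsf{P}_0$.
\end{lemma}
\begin{proof}
By Proposition \ref{PropApp2}, the terms of total degree 11 in \eqref{EqSS} are $E^2_{0,11}$ and
\begin{equation}
E^2_{5,6} = \Z_4 \;, \qquad E^2_{3,8} = \Z_2 \;, \qquad E^2_{1,10} = \Z_4 \;.
\end{equation}
Let $a$ generate $H^1(\Gamma_4;\Z_4)$ and let $w$ generate $H^1(\Gamma_2;\Z_2)$. We use the characteristic numbers
\begin{equation}
\phi_1 = \int_M a v^2\, \Nm \in \Z_4 \;, \quad
\phi_2 = \int_{\tilde M} w^3 H\, \Sq^2 F \in \Z_2 \;, \quad
\phi_3 = \int_M a p\, \Nm \in \Z_4 \;,
\end{equation}
where $\tilde M$ is the double cover. The number $\phi_1$ is the edge homomorphism to $E^2_{5,6}$.

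We claim that $\phi_1$ is even. Work modulo 2. On the bottom sphere \eqref{EqBottom} we have $\Sq^2 \Nm = v\,\Nm$. The quotient of $K \wedge K$ by this sphere has its first cohomology in degree 8, with basis $H\,\Sq^2F$ and $F\,\Sq^2H$ exchanged by $s$. So $\Sq^2\Nm + v\,\Nm$ is a transfer from $\Gamma_2$. Its product with $a$ vanishes, because $a$ restricts to zero modulo 2 on $\Gamma_2$. As $a^2 = 0$, the Cartan formula gives $\Sq^2(a v\,\Nm) = 0$. Since $w_2(M) = v$, the Wu formula now gives $\int a v^2\,\Nm = 0$, as claimed.

Let $Z_1$ be the circle bundle of $V^4$ over $Q_4$, where $c_1(V) = x$. It is spin, and on it $V$ reduces to $\Gamma_4$. Let $E_1$ be the torus bundle over $Z_1$ with $y = x$. By \eqref{EqC4} and \eqref{EqPulled}, we may replace $\Nm$ by $C$ in $\phi_1$. Lemma \ref{LemCTorus} then gives
\begin{equation}
\phi_1(E_1) = \int_{Z_1} a v^2 n = \pm 7 \int_{Q_4} x^4 = 2 \quad {\rm mod}\; 4 \;.
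\end{equation}
So $E_1$ generates $E^\infty_{5,6}$.

Let $E_2$ and $E_3$ be the torus bundles over $S^3/\Z_4 \times \CP^3$ and $S^1 \times Q_4$, with monodromy $s$ along the first factor and $y = x$. By Proposition \ref{PropApp2}, their leading terms generate $E^2_{3,8}$ and $E^2_{1,10}$. This proves the first statement.

An element with $\phi_1 = 0$ lies in filtration 3. The number $\phi_2$ vanishes on filtration 1, and $\phi_2(E_2) = 1$ because the double cover of $S^3/\Z_4$ is $\mathbb{RP}^3$. An element with $\phi_1 = \phi_2 = 0$ is therefore of the form $kE_3$ modulo $\mathsf{P}_0$. Finally $\phi_3$ vanishes on $\mathsf{P}_0$ and $\phi_3(E_3) = 2$, so $\phi_3 = 0$ forces $k$ to be even.
\end{proof}

\begin{proposition}
\label{PropB2}
(B) holds at the prime 2.
\end{proposition}
\begin{proof}
As $\Gamma_2$ has odd index in $\Gamma_6$, the map $\tO_{11}(\Gamma_2) \to \tO_{11}(\Gamma_6)$ is surjective. So it is enough to consider $\Gamma_4$. Let $\mathsf{Q}$ be the image of $\tO_{11}(\Gamma_4)$ in the quotient of $\tO_{11}(\Gamma)$ by the torus bundles. By \eqref{EqDiag}, $\mathsf{Q} = j(\mathsf{P})$. By Lemmas \ref{LemTrivMon} and \ref{LemP}, it is generated by the classes $j(E_i)$. In $\mathsf{Q}$ we have
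\begin{equation}
j(E_i) = -\iota r E_i = j(\Delta r E_i) \;.
\end{equation}
All characteristic numbers of $\Delta r E_i$ vanish by \eqref{EqPulled}, so it lies in $2\mathsf{P} + \mathsf{P}_0$. Hence $\mathsf{Q} = 2\mathsf{Q}$, and $\mathsf{Q} = 0$ by Nakayama's lemma.
\end{proof}

Propositions \ref{PropOdd}, \ref{PropA2} and \ref{PropB2} complete the proof of Theorem \ref{ThGen}.

\section{Main theorem}
\label{SecMain}

We can now combine the results of Sections \ref{SecNoFlux}, \ref{SecFamilies} and \ref{SecBordism}.

\begin{theorem}
\label{ThMain}
We have $A(M,\check C) = 0$ for every closed IIB manifold $M$ of dimension 11. Moreover, $C$ is the only anomaly-free coupling.
\end{theorem}
\begin{proof}
By Proposition \ref{PropBordInv}, $S(M,\check C)$ is a bordism invariant. It vanishes at zero flux, so it is a character of $\tO_{11}(\Gamma)$. By Theorem \ref{ThGen} and Propositions \ref{PropTorus} and \ref{PropUnip}, this character is zero. As $A_0 = 0$ by Proposition \ref{PropNoFlux}, the first claim follows from \eqref{EqSplit}.

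Suppose now that $C + \delta$ is anomaly-free, with $\delta = c(\alpha p + \beta c^2)$. By \eqref{EqQuad} and the first claim,
\begin{equation}
A(M,\check C + \check\delta) = S(M,\check\delta) + \int_M \check\delta \cup \check C \;.
\end{equation}
The first term is independent of the flux and the second vanishes at zero flux. So each must vanish separately.

For $m = 4$ or $6$, let $Y$ be the disk bundle of $L^m$ over $Q_4$, and let $E$ be the torus bundle over $\partial Y$ with group $\Gamma_m$ and $y = x$. By \eqref{EqLoc},
\begin{equation}
\int_E \check\delta \cup \check C = \int_Y \delta\, n = \frac1m \int_{Q_4} \left( -\alpha \left(x^2 + \tfrac{m^2}{2} c^2\right) + \beta c^2 \right) x\,(x - 6c) \;.
\end{equation}
For $c = 0$ this is $-2\alpha/m$, so $6$ divides $\alpha$. For $c = -x$ it is then $14\beta/m$ modulo 1, so $6$ divides $\beta$.

Next let $D$ be a closed ${\rm spin}^c$ 10-manifold and let $M$ be the circle bundle of $L^4$ over $D$, with group $\Gamma_4$ and zero flux. Computing on the disk bundle, we find
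\begin{equation}
S(M,\check\delta) = \frac18 \int_D c\,(\alpha p' + \beta c^2) \left( (\alpha + 1) p' + (\beta + 6) c^2 \right) \;, \qquad p' = p - 8c^2 \;.
\end{equation}
For $D = \CP^1 \times \mathbb{HP}^2$ with $c = 2x$, this is $\alpha(\alpha+1)/4$, which excludes $\alpha = 6$. For $D = Q_5$ with $c = x$, we have $p = -x^2$ and $\int x^5 = 2$. The value at $(\alpha,\beta) = (0,6)$ is then $9/2$, which excludes $\beta = 6$. Hence $\delta = 0$.
\end{proof}

An invertible topological field theory is determined up to isomorphism by its partition function \cite{FH1}. The anomaly field theory of type IIB supergravity with source \eqref{EqSource} is therefore trivial.

\section{Examples}
\label{SecEx}

\subsection{Trivial duality bundles}

On spin manifolds with trivial duality bundle, there is no need to require that the source be duality invariant. The classes in $H^6(B\Spin \times K \times K;\Z)$ with real image $HF$ are the four classes
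\begin{equation}
C + H'^2 \;, \qquad H' \in \{0,\ H,\ F,\ H + F\} \;.
\end{equation}
The standard coupling $HF$ corresponds to $H' = H + F$.

\begin{theorem}
\label{ThStandard}
On a closed spin 11-manifold with trivial duality bundle,
\begin{equation}
A(M,\check C + \check H'^2) = \frac12 \int_M H \cup F \cup \Sq^2 H' \;.
\end{equation}
This vanishes identically only for $H' = 0$.
\end{theorem}
\begin{proof}
Theorem \ref{ThMain}, applied to the fluxes $0$, $(H,F)$ and $(H',0)$, shows that $A_0(M)$, $S(M,\check C)$ and $S(M,\check H'^2)$ vanish. The class $H'^2$ is the integral Bockstein of $\Sq^2H'$, so by Lemma \ref{LemNatural}, $\check H'^2$ is the flat class $\frac12 \Sq^2 H'$. The formula follows from \eqref{EqQuad} and \eqref{EqWu}.

Take $M = SU(3) \times S^2 \times S^1$, and let $x_3$ and $y_3$ generate the third cohomology of $SU(3)$ and of $S^2 \times S^1$. Recall that $\int_{SU(3)} x_3\,\Sq^2 x_3 = 1$. The flux $(x_3,y_3)$ gives the value $\frac12$ for $H' = H$ and for $H' = H + F$. The flux $(y_3,x_3)$ gives the value $\frac12$ for $H' = F$.
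\end{proof}

The manifold in the proof is a mapping torus. It describes the spacetime $SU(3) \times S^2$ with one unit of $H$ flux, undergoing a large gauge transformation of the other two-form along $S^2$. The standard coupling thus has a global anomaly in the traditional sense.

\subsection{The three-brane tadpole}

Consider F-theory on a smooth Weierstrass model over a complex threefold. Then $c = c_1$ and $p = c_2$, and $V$ is the tangent line of the elliptic fiber. The number of three-branes is $\chi/24 - \frac12 \int G_4 \wedge G_4$, where $\chi = \int (12c_1c_2 + 360c_1^3)$ is the Euler characteristic of the fourfold and $G_4$ is the four-form flux \cite{SVW,DRS}. With $G_4 = H \wedge \xi_2 - F \wedge \xi_1$, the corresponding density on the base is
\begin{equation}
\tfrac12\, cp + 15c^3 + H \wedge F \;.
\end{equation}
This differs from the density of \eqref{EqSource} by $12c^3$. Away from the seven-branes $12c = 0$, so the two expressions agree. Theorem \ref{ThMain} fixes both curvature coefficients modulo 12, so this is a non-trivial check.

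\subsection{Orientifold three-planes}

An orientifold three-plane is surrounded by $\mathbb{RP}^5$ with monodromy $-1$, and its flux is a pair $(\theta_1,\theta_2) \in \Z_2^2$. On the disk bundle of $\mathcal{O}(-2)$ over $\CP^2$ we have $c = x$ and $p = -3x^2$, so $\frac12\int\lambda = -\frac34$. The holonomy of the source \eqref{EqSource} over $\mathbb{RP}^5$ is therefore
\begin{equation}
\tfrac14 + \tfrac12\,(\theta_1\theta_2 + \theta_1 + \theta_2) \quad {\rm mod}\; 1 \;.
\end{equation}
Its negative is $-\frac14$ at zero flux and $+\frac14$ for the three other fluxes. These are the known three-brane charges of the four types of planes \cite{W3,TYo}.

\appendix

\section{Some bordism groups}
\label{App}

We use the Atiyah-Hirzebruch spectral sequence for spin bordism. Its coefficients in degrees $0$ to $7$ are $\Z, \Z_2, \Z_2, 0, \Z, 0, 0, 0$. The differential $d_2: E^2_{r,1} \to E^2_{r-2,2}$ is dual to $\Sq^2$, and $d_2: E^2_{r,0} \to E^2_{r-2,1}$ is reduction modulo 2 followed by the dual of $\Sq^2$ \cite{Te}. The non-zero reduced integral homology groups of $K$ up to degree 11 are \cite{Ca}
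\begin{equation}
\label{EqHomK}
\begin{array}{c|ccccccc}
q & 3 & 5 & 7 & 8 & 9 & 10 & 11 \\ \hline
H_q(K) & \Z & \Z_2 & \Z_3 & \Z_2 & \Z_2 & \Z_3 & \Z_{10}
\end{array}
\end{equation}

\begin{lemma}
\label{LemBound}
$\Omega^{\Spin^c}_{11}(K(\Z,6)^k) = 0$ for all $k \geq 0$, and $\tO^{\Spin}_9(\CP^\infty \times \CP^\infty) = 0$.
\end{lemma}
\begin{proof}
We have $\Omega^{\Spin^c}_{11} = 0$ \cite{St}. Degree 11 lies in the stable range of $K(\Z,6)^k$, so the reduced group is $H_5(B\Spin^c;\Z)^k$. This vanishes because $B\Spin^c \simeq B\Spin \times \CP^\infty$. For the second claim, the only term of total degree 9 is $E^2_{8,1}$. It does not survive, because $\Sq^2$ is an acyclic differential on the reduced mod 2 cohomology of $\CP^\infty \times \CP^\infty$.
\end{proof}

\begin{proposition}
\label{PropApp2}
After localization at 2, the groups $\tO^{\Spin}_q(K \wedge K)$ for $q = 6, \ldots, 10$ are $\Z_{(2)}$, $0$, $\Z_2$, $0$, $\Z_{(2)}$. The non-zero ones are detected by $\int HF$, $\int H\,\Sq^2F$ and $\int pHF$. In degrees 8 and 10 they are generated by $T \times \CP^3$ and $T \times Q_4$ with flux $\xi \cup x$. The group in degree 11 is detected by $\int HF\,\Sq^2H$ and $\int HF\,\Sq^2F$.
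\end{proposition}
\begin{proof}
Write $H_5 = \Sq^2H$ and $F_5 = \Sq^2F$. The mod 2 cohomology and the 2-local homology of $K \wedge K$ are
\begin{equation}
\begin{array}{c|c|c}
\mbox{degree} & \mbox{cohomology basis} & \mbox{homology} \\ \hline
6 & HF & \Z_{(2)} \\
8 & H_5F,\ HF_5 & \Z_2^2 \\
9 & H^2F,\ HF^2 & 0 \\
10 & H_5F_5 & \Z_2 \\
11 & H^2F_5,\ H_5F^2,\ HFH_5,\ HFF_5 & \Z_2^3
\end{array}
\end{equation}
In degree 11, the integral classes are those annihilated by $\Sq^1(H_5F_5) = H^2F_5 + H_5F^2$. The operation $\Sq^2$ acts by
\begin{equation}
HF \mapsto H_5F + HF_5 \;, \quad H_5F,\, HF_5 \mapsto H_5F_5 \;, \quad H^2F \mapsto H^2F_5 \;, \quad HF^2 \mapsto H_5F^2 \;.
\end{equation}
On the third page, the non-zero terms of total degree at most 11 are therefore
\begin{equation}
E^3_{6,0} = E^3_{6,4} = \Z_{(2)} \;, \qquad E^3_{8,0} = E^3_{8,2} = E^3_{9,1} = \Z_2 \;, \qquad E^3_{11,0} = \Z_2^2 \;.
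\end{equation}
The last of these is detected by $HFH_5$ and $HFF_5$. The term $E^3_{8,0}$ is realized by $T \times \CP^3$, on which $\int HF_5 = 1$.

In degree 10, the class of $S^3 \times S^3 \times K3$ generates a subgroup of index at most 4. The number $\int pHF$ is $\pm 24$ on this class and $-2$ on $T \times Q_4$. So the index is exactly 4, this number is injective, and $T \times Q_4$ is a generator.
\end{proof}

\begin{proposition}
\label{PropAppOdd}
Let $\ell$ be an odd prime. In degree at most 11, the part of $\tO^{\Spin}_\ast(K \times K)_{(\ell)}$ fixed by $-1$ consists of $\Z_{(\ell)}$ in degree 6, detected by $\int HF$, and of $\Z_{(\ell)}\,g \oplus \Sigma$ in degree 10. Here $g = [T \times Q_4,\xi \cup x]$, and the splitting is $\Gamma$-equivariant. For $\ell > 3$, $\Sigma = 0$. For $\ell = 3$, the tensor $\int h \otimes P^1h$ identifies $\Sigma$ with the symmetric tensors in $\Lambda \otimes \Lambda \otimes \Z_3$, and $e_1e_1$ is realized with $F = 0$.
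\end{proposition}
\begin{proof}
The free part and the odd torsion in \eqref{EqHomK} are detected by $H$, by $P^1H$ at the primes 3 and 5, and by $HP^1H$ at the prime 3. Only the last of these is fixed by $-1$. The fixed part of the homology of $K \times K$ is thus $\Z_{(\ell)}$ in degree 6 and, for $\ell = 3$, the group $\Lambda \otimes \Lambda \otimes \Z_3$ in degree 10, detected by $h \otimes P^1h$. There is no room for differentials. In degree 10 we obtain an extension of this homology group by the group $\Z_{(\ell)}$ generated by $S^3 \times S^3 \times K3$.

The class $g$ is invariant, because $\Gamma$ acts on $T$ by spin diffeomorphisms. The number $\int pHF$ is a unit on $g$, so its kernel $\Sigma$ is an invariant complement. For $\ell > 3$ this kernel is zero. For $\ell = 3$, the Wu formula identifies $\int pHF$ modulo 3, up to sign, with $\int P^1(HF)$, which is the antisymmetric part of the tensor. As $\int pHF = \pm 24$ on $S^3 \times S^3 \times K3$, each symmetric tensor has exactly one lift to $\Sigma$, and no other tensor has one. Finally, the fixed part of $\tO^{\Spin}_{10}(K)_{(3)}$ is $H_{10}(K) = \Z_3$, which provides $e_1e_1$.
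\end{proof}

\end{document}
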